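\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{d}

\begin{document}

\title{The Covering Radius of \\ High-Order Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic covering radius of the binary Reed-Muller code $\RM(r,m)$ when $r/m$ tends to a constant $\alpha\in(\frac12,1)$. If $N$ is the redundancy of the code, the covering radius is $(1+o(1))N/((1-H_2(\alpha))m)$. Hence these codes meet the sphere-covering bound, including its leading constant. The known lower and upper bounds in this regime differed by a factor of order $m$.

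The proof first uses entropic sumset inequalities to construct sparse random errors whose syndrome is almost uniform, which bounds the distance of a typical word from the code. A dithering argument then reduces the worst case to the typical one. As a consequence, we also obtain the asymptotics of the generalized covering radii of these codes.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} covering radius of a code is the largest number of coordinates that must be changed in order to quantize a word to a codeword. For the Reed-Muller code $\RM(r,m)$, it measures how well an arbitrary Boolean function of $m$ variables can be approximated by a polynomial of degree at most $r$ over $\F_2$. Its exact value is known in only a few cases (see~\cite[Ch.~9]{CHLL}).

Cohen and Litsyn~\cite{CL} studied the asymptotic problem, in which three regimes are usually distinguished: constant $r$, constant $m-r$, and constant $r/m$. Suppose that $r=\alpha m$ with $\frac12<\alpha<1$, and let $N$ be the redundancy of the code. The sphere-covering bound shows that the covering radius is at least
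\begin{equation}\label{eq:intro}
(1-o(1))\frac{N}{(1-H_2(\alpha))m},
\end{equation}
where $H_2$ is the binary entropy function. This has order $m^{-3/2}2^{mH_2(\alpha)}$. The upper bound of~\cite[Theorem 9.4.25]{CHLL}, which is also the one used in the more recent work~\cite{EWS}, has order $2^{mH_2(\alpha)}$, and the redundancy bound gives $N=\Theta(m^{-1/2}2^{mH_2(\alpha)})$. These bounds identify the exponent, but leave the order of magnitude open.

Much has since been learned about Reed-Muller codes under random noise. In particular, at constant rate they achieve capacity on symmetric channels~\cite{RP,AS,ASSV}. These theorems do not apply here, since our redundancy is an exponentially small (in $m$) fraction of the length. For high-rate codes, the method of~\cite{ASW} handles about the square root of the optimal number of random errors. Moreover, all these results concern typical words, whereas the covering radius is decided by the worst one.

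In this paper we prove that~\eqref{eq:intro} is tight for every $\alpha\in(\frac12,1)$. Equivalently, every syndrome is produced by an error whose weight is asymptotically the smallest that counting permits. The argument has four stages:
\begin{itemize}
\item \emph{Identification:} A sparse random error is almost determined by its syndrome if the degree of the parity checks is slightly increased.
\item \emph{Compression:} Combining such errors recursively moves their entropy into the checks of the original degree.
\item \emph{Repair:} A few additional errors, each serving many parts of the syndrome, supply almost all the entropy that is still missing.
\item \emph{Dithering:} A few more errors make each part of an arbitrary syndrome uniformly distributed, so that it can be quantized at the average cost.
\end{itemize}
The last two stages use the covering radii of slightly shorter codes. They do so with a small coefficient, and the resulting recursion has the desired solution.

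Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:entropy} we carry out the first two stages. The method closest to ours is that of Abbe, Sandon, Shashkov and Viazovska~\cite{ASSV}, who, following Abbe and Ye~\cite{AY}, track entropy degree by degree. From~\cite{ASSV} we take the idea of combining the entropic Freiman-Ruzsa theorem~\cite{GGMT} with the symmetry of each degree. In Section~\ref{sec:average} we bound the average distance to the code, and in Section~\ref{sec:worst} we pass to the worst case and prove the main result, Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms and entropies are in base $2$, and $[z]^+\eqdef\max\{z,0\}$. We identify a binary vector with its support, so $|a|$ and $a\subseteq b$ have their usual meaning. An error pattern is a set $Z\subseteq\F_2^m$, and $Z+Z'$ is the symmetric difference. Bounds on the size of a random set are required to hold for every outcome.

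Let $N(m,s)\eqdef\sum_{i\leq s}\binom mi$ and $x^A\eqdef\prod_{i\in A}x_i$. The \emph{syndrome} of degree $s$ and the $\ell$-th \emph{layer} of $Z$ are the binary vectors
\[
\sigma_s(Z)\eqdef\Big(\sum_{x\in Z}x^A\Big)_{|A|\leq s},\qquad
\lambda_\ell(Z)\eqdef\Big(\sum_{x\in Z}x^A\Big)_{|A|=\ell}.
\]
We write $\sigma_s(x)$ for $\sigma_s(\{x\})$. The kernel of $\sigma_s$ is $\RM(m-s-1,m)$.

\begin{definition}
For $v\in\F_2^{N(m,s)}$ let $\|v\|\eqdef\min\{|Z|:\sigma_s(Z)=v\}$. The \emph{covering radius} and the \emph{average covering radius} of $\RM(m-s-1,m)$ are
\[
\rho(m,s)\eqdef\max_v\|v\|,\qquad \bar\rho(m,s)\eqdef\E_v\|v\|,
\]
where the expectation is over a uniform $v$. We also set $L(m,s)\eqdef m-\log N(m,s)$.
\end{definition}

By triangularity, the vectors $\sigma_s(x)$ with $|x|\leq s$ form a basis. Hence $\rho(m,s)\leq N(m,s)$.

Throughout, $\mathcal I$ is an arbitrary compact subinterval of $(0,\frac12)$, and $s/m\in\mathcal I$. All estimates are uniform in $s$, and constants may depend on $\mathcal I$. When a result is applied to pairs near $(m,s)$, it is applied with a slightly larger interval. With $\beta\eqdef s/(m-s)$, standard binomial estimates give
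\begin{equation}\label{eq:binom}
N(m,s-j)\leq\beta^jN(m,s),\qquad
\frac{\binom m{s-j}}{N(m,s)}=(1-\beta)\beta^j+o(1),
\end{equation}
the first for all $j\geq0$ and the second for fixed $j\geq0$. Also, $L(m,s)=(1-H_2(s/m))m+O(\log m)$.

We often split off $k\leq s$ variables and \emph{assemble} $Z=\bigcup_{a\in\F_2^k}\{a\}\times Z_a$ from blocks $Z_a\subseteq\F_2^{m-k}$. This is the iterated $(u,u+v)$ decomposition, which also underlies~\cite{CL}. We have
\begin{equation}\label{eq:split}
\sigma_s(Z)=\Big(\sum_{b\supseteq a}\sigma_{s-|a|}(Z_b)\Big)_{a\in\F_2^k},\qquad
N(m,s)=\sum_aN(m-k,s-|a|).
\end{equation}
The vectors $a$ with $|a|=i$ form \emph{level} $i$, whose \emph{mass} is $\binom kiN(m-k,s-i)/N(m,s)$. A level is \emph{central} if $c_0k\leq i\leq\frac34k$, where $c_0\eqdef\frac12\min\mathcal I$. The masses are the distribution of $|A\cap\{1,\dots,k\}|$ for a uniform set $A$ of size at most $s$. By~\eqref{eq:binom} and Chebyshev's inequality for the hypergeometric distribution, the total mass of the non-central levels tends to $0$ as $k\to\infty$.

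\begin{lemma}\label{lem:assemble}
If the blocks $Z_a$ are independent, then $H(\sigma_s(Z))\geq\sum_{\ell=0}^s\Theta_\ell$, where
\begin{equation}\label{eq:theta}
\Theta_\ell\eqdef H\Big(\Big(\sum_{b\supseteq a}\lambda_\ell(Z_b)\Big)_{|a|\leq s-\ell}\,\Big|\,(\sigma_{\ell-1}(Z_b))_b\Big)
\geq\sum_{|a|\leq s-\ell}H(\lambda_\ell(Z_a)\mid\sigma_{\ell-1}(Z_a)).
\end{equation}
In particular, $H(\sigma_s(Z))\geq\sum_aH(\sigma_{s-|a|}(Z_a))$.
\end{lemma}
\begin{IEEEproof}
Group the coordinates in~\eqref{eq:split} by their degree $\ell$ in the last $m-k$ variables, and use the chain rule. The groups preceding the $\ell$-th are functions of $(\sigma_{\ell-1}(Z_b))_b$, which gives the first claim. For~\eqref{eq:theta}, condition also on $\lambda_\ell(Z_b)$ for $|b|>s-\ell$. The remaining layers then undergo an invertible triangular transformation.
\end{IEEEproof}

A map $g\in\GL_m(\F_2)$ preserves degrees of polynomials. Thus $\sigma_{\ell-1}(gZ)$ and $\sigma_{\ell-1}(Z)$ determine each other, and $\lambda_\ell(gZ)$ equals $g\lambda_\ell(Z)$ plus a function of $g$ and $\sigma_{\ell-1}(Z)$. Here the action on layers is dual to the action on polynomials of degree at most $\ell$, modulo those of lower degree.

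This action is irreducible (cf.~\cite{ASSV}). To see this, let $E_{ij}$ be the substitution $x_i\mapsto x_i+x_j$ minus the identity. It replaces $x_i$ by $x_j$ in monomials containing $x_i$ but not $x_j$, and annihilates all other monomials. The product of $E_{ji}E_{ij}$ over $i\in A$, $j\notin A$ is the projection onto $x^A$. A nonzero invariant subspace therefore contains a monomial, and hence all of them.

Finally, we recall four entropy inequalities. For random vectors $X,Y$ in $\F_2^n$, the Ruzsa distance is $\dist(X;Y)\eqdef H(X'+Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. A subspace appearing in $\dist$ stands for the uniform distribution on it.

\begin{lemma}[{\cite[Theorem 1.8 and Appendix A]{GGMT}}]\label{lem:tools}
The following hold for random vectors in $\F_2^n$.
\begin{enumerate}
\item The distance $\dist$ satisfies the triangle inequality, and $|H(X)-H(Y)|\leq2\dist(X;Y)$.
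\item (Kaimanovich-Vershik) If $X,Y,Z$ are independent, then $H(X+Y+Z)-H(X+Y)\leq H(X+Z)-H(X)$.
\item (Balog-Szemer\'edi-Gowers) For any pair $(A,B)$, the average over $z\sim A+B$ of $\dist\big((A\mid A+B=z);(B\mid A+B=z)\big)$ is at most $3I(A;B)+2H(A+B)-H(A)-H(B)$.
\item (Polynomial Freiman-Ruzsa) For any $X,Y$ there is a subspace $U$ with $\dist(X;U)\leq6\dist(X;Y)$.
\end{enumerate}
\end{lemma}

\section{The Entropy of Sparse Syndromes}\label{sec:entropy}

In this section we construct a random error of nearly optimal weight whose syndrome has nearly full entropy.

\subsection{Sums Under an Irreducible Group}

Our first lemma says that adding a randomly transformed vector increases entropy. Its doubling step is a variant of the one in~\cite{ASSV}, with a supermodularity argument in place of their orbit localization lemma. Let $\psi(z)\eqdef z+z(1-z)/25$, an increasing map of $[0,1]$ to itself, and let $\psi^T$ be its $T$-th iterate.

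\begin{lemma}\label{lem:growth}
Let a finite group $G$ act linearly and irreducibly on $\F_2^n$. Let $(X,W)$, $(B,W')$ and $g$ be independent, where $X,B\in\F_2^n$ and $g$ is uniform on $G$. For every integer $T\geq0$,
\[
H(X+gB\mid W,W',g)-H(X\mid W)\geq2^{-T}\Big[n\psi^T\Big(\frac{H(B\mid W')}{n}\Big)-H(X\mid W)\Big]^+.
\]
\end{lemma}
\begin{IEEEproof}
We first show that any subspaces $U,U'$ satisfy
\begin{equation}\label{eq:subspace}
\E_g\dim(U\cap gU')\leq\dim U\cdot\dim U'/n.
\end{equation}
Fix $U'$, denote the left-hand side by $f(U)$, and let $c$ be the maximum of $f(U)/\dim U$ over $U\neq0$. The function $f-c\dim$ is non-positive, supermodular and $G$-invariant. Its zeros are thus closed under sums and under $G$. By irreducibility the whole space is a zero, so $c=\dim U'/n$.

Next, consider a pair $(Y,F)$ and write $Y_F$ for the conditional law of $Y$ given $F$. Call the pair \emph{symmetric} if the distribution of the random law $Y_F$ is $G$-invariant. Assume this, let $(Y',F')$ be an independent copy, and put
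\[
b\eqdef H(Y\mid F),\qquad \delta\eqdef H(Y+Y'\mid F,F')-b=\E\dist(Y_F;Y_{F'}).
\]
Let $U_F$ be a subspace nearest to $Y_F$, and $u\eqdef\E\dim U_F$. Lemma~\ref{lem:tools} gives $\E\dist(Y_F;U_F)\leq6\delta$ and $|u-b|\leq12\delta$. By symmetry $\E\dist(Y_F;gY_{F'})=\delta$, so $\E\dist(U_F;gU_{F'})\leq13\delta$. Since $\dist(U;U')=\frac12(\dim U+\dim U')-\dim(U\cap U')$, \eqref{eq:subspace} yields $u-u^2/n\leq13\delta$. The function $z-z^2/n$ is $1$-Lipschitz on $[0,n]$, and therefore $b-b^2/n\leq25\delta$. In other words, $H(Y+Y'\mid F,F')\geq n\psi(b/n)$.

Now take $2^T$ independent copies $(B_i,W'_i,g_i)$ of $(B,W',g)$. Each partial sum of the $g_iB_i$, together with its $W_i'$ and $g_i$, is symmetric. By induction, $\sum_ig_iB_i$ has conditional entropy at least $n\psi^T(H(B\mid W')/n)$, and hence so does $X+\sum_ig_iB_i$. By Lemma~\ref{lem:tools}(2), the latter conditional entropy exceeds $H(X\mid W)$ by at most $2^T$ times the left-hand side of the claim. That left-hand side is also non-negative.
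\end{IEEEproof}

\subsection{Allowing a Larger Degree}

For $U\subseteq\F_2^m$, let $P_d(U)$ be the space of functions on $U$ given by polynomials of degree at most $d$. Its dimension, $\rk_d(U)$, is the rank of $\{\sigma_d(x):x\in U\}$. The next lemma describes sets whose rank grows slowly with $d$. It uses Petridis' proof of Pl\"unnecke's inequality~\cite{Petridis}, which was adapted to products of subspaces in~\cite{Lecouvey}.

\begin{lemma}\label{lem:rank}
Let $0\leq d_0<d_1$, $\tau>0$ and $Q\geq1$. If $\rk_{d_1}(U)\leq Q\tau$, then there is $U'\subseteq U$ with
\[
\rk_{d_0}(U\setminus U')\leq\tau\qquad\text{and}\qquad |U'|\leq Q^{m/(d_1-d_0)}\rk_{d_1}(U).
\]
\end{lemma}
\begin{IEEEproof}
We use induction on $|U|$. If $\rk_{d_0}(U)\leq\tau$, take $U'=\emptyset$. Otherwise, some $d\in[d_0,d_1)$ has $\rk_{d+1}(U)\leq Q^{1/(d_1-d_0)}\rk_d(U)$. Write $AB$ for the span of pointwise products, and let $B=P_1(U)$. Choose a nonzero subspace $A\subseteq P_d(U)$ minimizing $K\eqdef\dim AB/\dim A$. Then $K\leq Q^{1/(d_1-d_0)}$.

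We claim that $\dim ABC\leq K\dim AC$ for every space $C$ of functions on $U$. This is clear for $C=0$. If it holds for $C'$ and $C=C'+\langle c\rangle$, let $A'\eqdef\{a\in A:ac\in AC'\}$. Then $\dim AC=\dim AC'+\dim A-\dim A'$ and $A'Bc\subseteq ABC'$. By the minimality of $K$,
\[
\dim ABC\leq\dim ABC'+\dim AB-\dim A'B\leq K\dim AC.
\]
It follows that $\dim AB^m\leq K^m\dim A$. As $B^m$ consists of all functions on $U$, $\dim AB^m$ is the size of the support $S$ of $A$. Removing $S$ from $U$ lowers $\rk_{d_1}$ by at least $\dim A$. Apply the induction hypothesis to $U\setminus S$, and add $S$ to the resulting set.
\end{IEEEproof}

\begin{prop}\label{prop:weak}
For every $\eta>0$, all sufficiently large $m$, and every integer $1\leq t\leq N(m,s)$, there is a random $Z\subseteq\F_2^m$ with $|Z|\leq t$ and
\[
H(\sigma_{s+\lfloor\eta m\rfloor}(Z))\geq t(m-\log t-5\eta m).
\]
\end{prop}
\begin{IEEEproof}
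We may assume that $\eta$ is small. Constants in this proof may depend on $\eta$. Put $d_0\eqdef s+\lfloor\eta m/2\rfloor$, $d_1\eqdef s+\lfloor\eta m\rfloor-1$, $J\eqdef\lfloor\theta m\rfloor$ and $\mu\eqdef m-J$. We have $N(m,s)\leq2^JN(\mu,s)$, so by~\eqref{eq:binom} we can fix $\theta\in(0,\eta]$ for which $t=o(N(\mu,d_0))$.

Choose independent uniform points $(y_l,x_l)\in\F_2^J\times\F_2^\mu$, $1\leq l\leq t$. Let $Z\eqdef\sum_l\{(y_l,x_l)\}$ and $\mathbf x\eqdef(x_1,\dots,x_t)$. The vectors
\[
Y_j\eqdef\sum_{l=1}^ty_{l,j}\,\sigma_{d_1}(x_l),\qquad 1\leq j\leq J,
\]
are parts of $\sigma_{d_1+1}(Z)$. Given $\mathbf x$, they are independent and uniform on the span of the $\sigma_{d_1}(x_l)$.

By exchangeability, $e_j\eqdef H(Y_{j+1}\mid Y_1,\dots,Y_j)$ is non-increasing, and $\sum_{j<J}e_j\leq tm$. Hence $e_{\lfloor J/2\rfloor}=O(t)$, and some $j$ with $\lfloor J/2\rfloor\leq j\leq J-2$ has $e_j-e_{j+1}=O(t/m)$. Let $F\eqdef(Y_1,\dots,Y_{j+1})$. Given $F$, draw $m$ independent samples $(\mathbf x^{i},Y^{i})$ from the conditional law of $(\mathbf x,Y_{j+2})$.

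Apply Lemma~\ref{lem:tools}(3) to $A=Y_{j+2}$ and $B=Y_{j+1}+Y_{j+2}$, conditionally on $Y_1,\dots,Y_j$. Each of $A$, $B$, $A+B$ has conditional entropy $e_j$, and the conditional mutual information of $A$ and $B$ is $e_j-e_{j+1}$. Given $F$, $B$ is a translate of $A$. We get
\[
H(Y^1+Y^2\mid F)-H(Y^1\mid F)\leq3(e_j-e_{j+1}).
\]
Let $U$ be the set of points occurring in $\mathbf x^1,\dots,\mathbf x^m$. Given these tuples and $F$, the sum $\sum_iY^i$ is uniform on a space of dimension $\rk_{d_1}(U)$. By Lemma~\ref{lem:tools}(2),
\[
\E\rk_{d_1}(U)\leq H\Big(\sum_iY^i\,\Big|\,F\Big)\leq e_{j+1}+3m(e_j-e_{j+1})=O(t).
\]
By Markov's inequality and Lemma~\ref{lem:rank} with $\tau=\eta t$, with probability at least $1-\eta$ there is $U'\subseteq U$ such that $|U'|=O(t)$ and $\rk_{d_0}(U\setminus U')\leq\eta t$.

Let $\nu_i$ be $t$ minus the rank of $\sigma_{d_0}(x^i_1),\dots,\sigma_{d_0}(x^i_t)$. Every translate of the set of points of weight at most $d_0$ gives a basis of the syndromes. Averaging over translates, the syndrome of a uniform point lies in a given subspace of dimension at most $t$ with probability at most $t/N(\mu,d_0)$. Since each $\mathbf x^i$ is distributed as $\mathbf x$, it follows that $\E\nu_i=o(t)$.

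Let $n_i$ count the entries of $\mathbf x^i$ that occur in no other sample. When $U'$ exists, at most $\eta t+\nu_i$ entries of $\mathbf x^i$ lie outside it, and at most $\nu_i$ entries repeat an earlier entry. In this case $\sum_in_i\leq|U'|+m\eta t+2\sum_i\nu_i$. By symmetry, $\E n_1\leq(2\eta+o(1))t\leq3\eta t$.

Given the other samples, each entry of $\mathbf x^1$ can be described by one flag bit, followed either by its position in those samples or by its $\mu$ coordinates. Thus
\[
H(\mathbf x\mid F)=H(\mathbf x^1\mid F,\mathbf x^2,\dots,\mathbf x^m)\leq t(\log(mt)+2+3\eta m).
\]
The claim follows from $H(\sigma_{d_1+1}(Z))\geq I(\mathbf x;F)=t\mu-H(\mathbf x\mid F)$.
\end{IEEEproof}

\subsection{Removing the Extra Degree}

We next assemble the sets of Proposition~\ref{prop:weak}, one variable at a time. As long as the syndrome of degree $s$ lacks entropy, each step moves a fixed fraction of $N(m,s)$ toward lower degrees.

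\begin{theorem}\label{th:entropy}
For every $\eps\in(0,1)$ and all sufficiently large $m$, there is a random $Z\subseteq\F_2^m$ with
\[
|Z|\leq(1+\eps)\frac{N(m,s)}{L(m,s)}\qquad\text{and}\qquad H(\sigma_s(Z))\geq(1-\eps)N(m,s).
\]
\end{theorem}
\begin{IEEEproof}
Let $\tau\eqdef(1+\eps)/L(m,s)$, and fix $j$ such that $\beta^{j+1}\leq\eps/4$ throughout $\mathcal I$. Define
\[
q_\Delta\eqdef(1-\eps/4)(1-\beta)\beta^{[-\Delta]^+},\qquad\Delta\geq-j.
\]
These numbers are at least some constant $q>0$, and $\sum_{\Delta=-j}^0q_\Delta\geq1-\eps/2$.

Let $0<\eta\leq\gamma$ be constants, $k\eqdef\lfloor\gamma m\rfloor$ and $\Lambda\eqdef\lfloor\eta m\rfloor$. Call $(\mu,d)$ \emph{admissible} if $m-k\leq\mu\leq m$ and $s-(m-\mu)\leq d\leq s$. For such pairs $d/\mu=s/m+O(\gamma)$. Using~\eqref{eq:binom}, fix $\gamma$ so small that, for large $m$, all admissible pairs satisfy $d+k\leq\mu/2$ and
\begin{equation}\label{eq:gamma}
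\tau(L(\mu,d)-5\gamma m)\geq1+\frac\eps2,\qquad
\Big(1-\frac\eps8\Big)\binom{\mu}{d+\Delta}\geq q_\Delta N(\mu,d)\quad(-j\leq\Delta\leq k).
\end{equation}
The constant $\eta$ will be chosen last.

For $\mu=m-k$, let $Z(\mu,d)$ be given by Proposition~\ref{prop:weak} with $t=\lfloor\tau N(\mu,d)\rfloor$. For the other admissible pairs define
\[
Z(\mu+1,d)\eqdef\big(\{0\}\times Z(\mu,d)\big)\cup\big(\{1\}\times gZ(\mu,d-1)\big),
\]
using independent blocks and a new uniform $g\in\GL_\mu(\F_2)$. Then $|Z(\mu,d)|\leq\tau N(\mu,d)$. Let $f_\mu(d,\Delta)$ be the entropy of $\sigma_{d+\Delta}(Z(\mu,d))$, conditioned on all the group elements used. Put
\[
\varphi_\mu(\Delta)\eqdef\min_d\frac{f_\mu(d,\Delta)}{N(\mu,d)},\qquad
p_\mu(\Delta)\eqdef\varphi_\mu(\Delta)-\varphi_\mu(\Delta-1)\geq0,
\]
the minimum being over admissible pairs. By~\eqref{eq:gamma}, $\varphi_{m-k}(\Lambda)\geq1$. The size bound gives $\varphi_\mu(\Delta)\leq\tau(m+1)=O(1)$.

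Let $M\eqdef4/q+2/\eps+1$, and choose a constant $M'$ with $M'N(\mu,d-1)\geq MN(\mu,d)$ for all admissible pairs. For a large constant $T$, we have $\psi^T(z)\geq\min\{M'z,1-\eps/8\}$ on $[0,1]$. Let $c\eqdef\min\{2^{-T},1/M'\}$. Apply Lemma~\ref{lem:assemble} to the two blocks, and bound $\Theta_{d+\Delta}$ by Lemma~\ref{lem:growth}. For $-j\leq\Delta\leq\Lambda$ this gives
\begin{equation}\label{eq:frec}
f_{\mu+1}(d,\Delta)\geq f_\mu(d,\Delta)+f_\mu(d-1,\Delta)+c\big[\min\{M'b,\,q_\Delta N(\mu,d)\}-x\big]^+,
\end{equation}
where
\[
x=f_\mu(d,\Delta)-f_\mu(d,\Delta-1),\qquad b=f_\mu(d-1,\Delta+1)-f_\mu(d-1,\Delta)
\]
are the conditional entropies of layer $d+\Delta$ in the two blocks.

Because $c\leq1$ and $cM'\leq1$, the right-hand side of~\eqref{eq:frec} is non-decreasing in each of the four values of $f_\mu$ on which it depends. We may therefore replace them by their lower bounds in terms of $\varphi_\mu$. Since $N(\mu,d)\geq\frac12N(\mu+1,d)$, we obtain
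\begin{equation}\label{eq:phirec}
\varphi_{\mu+1}(\Delta)\geq\varphi_\mu(\Delta)+\frac c2\,e_\mu(\Delta),\qquad
e_\mu(\Delta)\eqdef\big[\min\{Mp_\mu(\Delta+1),q_\Delta\}-p_\mu(\Delta)\big]^+.
\end{equation}
In particular, $\varphi_\mu(\Delta)$ is non-decreasing in $\mu$, and $\varphi_\mu(\Lambda)\geq1$.

We claim that whenever $\varphi_\mu(0)<1-\eps$,
\begin{equation}\label{eq:progress}
\sum_{\Delta=-j}^{\Lambda-1}e_\mu(\Delta)\geq c_1\eqdef\min\Big\{\frac q2,\frac{\eps}{2j+2}\Big\}.
\end{equation}
Suppose not, and omit the index $\mu$. Since $\sum_{\Delta=-j}^0p(\Delta)<1-\eps$, some $\Delta=\Delta^*\in[-j,0]$ satisfies
\begin{equation}\label{eq:room}
p(\Delta)\leq1\qquad\text{and}\qquad q_\Delta-p(\Delta)\geq c_1.
\end{equation}
If~\eqref{eq:room} holds at $\Delta<\Lambda$, then $e(\Delta)<c_1$ forces the minimum in~\eqref{eq:phirec} to be its first term. So $Mp(\Delta+1)\leq p(\Delta)+e(\Delta)\leq2$. Then $p(\Delta+1)\leq q/2$, and~\eqref{eq:room} holds at $\Delta+1$ as well. Summing $Mp(\Delta+1)\leq p(\Delta)+e(\Delta)$ over $\Delta^*\leq\Delta<\Lambda$ gives
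\[
(M-1)(\varphi(\Lambda)-\varphi(\Delta^*))\leq2.
\]
This contradicts $\varphi(\Lambda)-\varphi(\Delta^*)>\eps$, and proves~\eqref{eq:progress}.

If $\varphi_m(0)<1-\eps$, then~\eqref{eq:progress} holds at all $k$ steps. Summing~\eqref{eq:phirec} yields $kcc_1/2\leq(\Lambda+j)\tau(m+1)$. The constants $\gamma,c,c_1$ do not depend on $\eta$, so this is false for small $\eta$ and large $m$. Hence $\varphi_m(0)\geq1-\eps$. We conclude by fixing the group elements in $Z(m,s)$ so that the entropy is at least its average.
\end{IEEEproof}

\section{The Average Covering Radius}\label{sec:average}

The \emph{deficiency} of a random $Z\subseteq\F_2^m$ in degree $s$ is $N(m,s)-H(\sigma_s(Z))$. Theorem~\ref{th:entropy} gives deficiency $\eps N(m,s)$. This is not enough for covering, since repairing each missing bit by one error would far exceed the weight we can afford. In this section we lower the deficiency to $N(m,s)/m^3$. The cost is expressed through
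\[
\kappa(m,s;w)\eqdef\max\Big\{\frac{\rho(\mu,d)}{N(\mu,d)}: m-w\leq\mu\leq m,\ s-w\leq d\leq s\Big\}\leq1.
\]
The saving comes from the following lemma, by which a single uniform vector can compensate for the deficiency of many blocks.

\begin{lemma}\label{lem:share}
Let $G$ be as in Lemma~\ref{lem:growth}. Let $M\geq1$, $0<D\leq n/(2M)$ and $K\geq2(2M)^{36}$. Let $(X_i,W_i)$, $1\leq i\leq K$, satisfy $X_i\in\F_2^n$ and $H(X_i\mid W_i)\leq n-D$. If $g_i\in G$ and $V\in\F_2^n$ are uniform, and the pairs, the $g_i$ and $V$ are all independent, then
\[
I\big(V;(V+g_iX_i,W_i,g_i)_{i\leq K}\big)\geq MD.
\]
\end{lemma}
\begin{IEEEproof}
Suppose not, and let $O_i$ consist of the first $i$ triples. Then $H(V\mid O_i)\geq n-MD\geq n/2$ for all $i$. For $z\geq\frac12$ we have $1-\psi^T(z)\leq(49/50)^T(1-z)$. Take $T=\lceil35\log(2M)\rceil$, so that $(49/50)^T\leq1/(2M)$. By Lemma~\ref{lem:growth},
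\[
I(V;O_i\mid O_{i-1})=H(X_i+g_i^{-1}V\mid W_i,O_{i-1},g_i)-H(X_i\mid W_i)\geq2^{-T}D/2.
\]
As $K\geq2^{T+1}M$, the sum over $i$ is at least $MD$, a contradiction.
\end{IEEEproof}

\begin{prop}\label{prop:average}
For every $\eps>0$ and all sufficiently large $m$,
\[
\frac{\bar\rho(m,s)}{N(m,s)}\leq\frac{1+\eps}{L(m,s)}+\eps\,\kappa(m,s;\sqrt m).
\]
\end{prop}
\begin{IEEEproof}
It suffices to prove the bound with $3\eps$ in place of $\eps$, for $\eps<1$. Write $\kappa=\kappa(m,s;\sqrt m)$ and $\mu_0\eqdef m-\lfloor\sqrt m/2\rfloor$. By~\eqref{eq:binom}, fix $j\geq2$ such that $N(\mu,d-j)\leq\eps N(\mu,d)$ for all pairs within $\sqrt m$ of $(m,s)$.

For $\mu_0\leq\mu\leq m$, let $\mathcal P(\mu,\tau,\delta)$ be the following statement: for each $d\in[s-(m-\mu),s]$ there is a random subset of $\F_2^\mu$ of size at most $\tau N(\mu,d)$, whose deficiency in degree $d$ is at most $\delta N(\mu,d)$, and whose syndrome of degree $d-j$ is uniform. By Lemma~\ref{lem:assemble}, applied in degrees $d$ and $d-j$, $\mathcal P(\mu,\tau,\delta)$ implies $\mathcal P(\mu+1,\tau,\delta)$.

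For any fixed $\delta_0\in(0,\eps)$ and large $m$, $\mathcal P(\mu_0,\tau_0,\delta_0)$ holds with
\[
\tau_0\eqdef\frac{1+2\eps}{L(m,s)}+\eps\kappa.
\]
Indeed, take the set of Theorem~\ref{th:entropy}, and add an independent set of size at most $\rho(\mu_0,d-j)$ whose syndrome of degree $d-j$ is uniform. Adding an independent set cannot increase the deficiency.

Let $k\eqdef\lceil(\log m)^{80}\rceil$ and $\theta\eqdef k^{-4j}$. We claim that there is a constant $c\in(0,1)$, independent of $\delta_0$, such that
\begin{equation}\label{eq:round}
\mathcal P(\mu,\tau,\delta)\ \Longrightarrow\ \mathcal P\big(\mu+k,\ \tau+2\theta\kappa,\ (1-cM\theta)\delta\big)
\end{equation}
whenever $1\leq M\leq(\log m)^2$, $0<M\delta\leq c$ and $\mu+k\leq m$.

To prove this, fix $d$, and write $N=N(\mu+k,d)$ and $N_i=N(\mu,d-i)$. For $a\in\F_2^k$, take independent blocks $Z_a$ given by $\mathcal P(\mu,\tau,\delta)$ for the degrees $d-|a|$. Let $D_i\leq\delta N_i$ be the deficiency of a block at level $i$. If $\sum_i\binom kiD_i\leq\delta N/2$, assembling these blocks already suffices.

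Otherwise, consider the non-central levels, the levels of mass less than $1/(8k+8)$, and the levels with $D_i<\delta N_i/8$. Each of these three classes contributes at most $\delta N/8$ to the sum, so some level $i$ belongs to none of them. The syndrome of degree $d-i-j$ of a block $Z_a$ at this level is uniform. Hence some layer $\ell$, with $d-i-j<\ell\leq d-i$, has
\[
H(\lambda_\ell(Z_a)\mid\sigma_{\ell-1}(Z_a))\leq n-D,\qquad n\eqdef\binom\mu\ell,\quad D\eqdef\frac{\delta N_i}{8j}.
\]
By~\eqref{eq:binom}, $n/N_i$ is bounded below by a constant. Thus $MD\leq n/2$ if $c$ is small.

Put $w\eqdef d-\ell+1\in[i+1,i+j]$. A vector of level $w$ shares a subset of size $i$ with at most $k^{2j}$ vectors of that level. A greedy choice therefore gives at least $k^{-2j}\binom kw\geq k^{-3j}\binom ki$ vectors of level $w$, no two of which contain a common vector of level $i$. By the choice of $i$,
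\[
1\leq\theta\binom ki\leq\frac{\theta N}{N_i}\leq(8k+8)\theta\binom ki\leq\frac12k^{-3j}\binom ki.
\]
We may thus keep exactly $\lceil\theta N/N_i\rceil$ of these vectors, which we call \emph{centers}.

We modify the blocks in two ways. For each $a$ of level $i$, replace $Z_a$ by $g_aZ_a$, with independent uniform $g_a\in\GL_\mu(\F_2)$. For each center $z$, add to $Z_z$ an independent set of size at most $\rho(\mu,\ell)\leq\kappa N_i$ whose syndrome of degree $\ell$ is uniform. Let $Z$ be assembled from the modified blocks. Then $|Z|\leq(\tau+2\theta\kappa)N$, and $\sigma_{d-j}(Z)$ is uniform for every choice of the $g_a$.

Apply Lemma~\ref{lem:assemble} in degree $d$, conditionally on the $g_a$. The modifications do not decrease any term on the right-hand side of~\eqref{eq:theta}: the $g_a$ preserve these terms, and the centers contribute only layers below $\ell$, which are now uniform. The sum of all these terms is therefore at least $(1-\delta)N$.

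For $\Theta_\ell$ we can say more. Let $W$ consist of the $g_a$ and all $\sigma_{\ell-1}(Z_b)$. The layers $V_z\eqdef\lambda_\ell(Z_z)$ of the centers are uniform and independent of $W$. For $|a|<w$ put
\[
Y_a\eqdef\lambda_\ell(Z_a)+\sum_{\text{centers }z\supseteq a}V_z.
\]
If $a\subseteq z$, the number of $b$ with $a\subseteq b\subsetneq z$ is odd. Hence $\sum_{b\supseteq a}\lambda_\ell(Z_b)$ equals $\sum_{b\supseteq a,\,|b|<w}Y_b$ plus layers of non-centers of level at least $w$. Conditioning on these layers and using triangularity, we get
\[
\Theta_\ell\geq H(Y\mid W)=H(Y\mid V,W)+I(V;Y\mid W),
\]
where $Y=(Y_a)_{|a|<w}$ and $V=(V_z)_z$. The first summand is the right-hand side of~\eqref{eq:theta}. In the second, keep only the $Y_a$ with $|a|=i$ and $a$ below a center. These form independent groups, one for each center, of size $\binom wi\geq c_0k\geq2(2M)^{36}$. Lemma~\ref{lem:share} gives
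\[
I(V;Y\mid W)\geq\frac{\theta N}{N_i}MD=\frac{M\theta\delta N}{8j}.
\]
Taking $c\leq1/(8j)$ and fixing the best choice of the $g_a$ proves~\eqref{eq:round}.

Now take $\delta_0\leq c^2$ and iterate. If the current bound is $\delta=2^{-p}\delta_0$, use $M=\min\{\delta^{-1/2},(\log m)^2\}$. Then $\lceil1/(cM\theta)\rceil$ applications of~\eqref{eq:round} halve $\delta$, and increase $\tau$ by at most $4\kappa/(cM)$. After $\lceil3\log m\rceil$ halvings we have $\delta\leq m^{-3}$. The total increase of $\tau$ is at most
\[
\frac{4\kappa}c\Big(\sum_{p\geq0}\sqrt{2^{-p}\delta_0}+\frac{\lceil3\log m\rceil}{(\log m)^2}\Big)\leq\eps\kappa
\]
when $\delta_0$ is small enough. The number of variables used is polynomial in $\log m$, hence less than $m-\mu_0$. We have proved $\mathcal P(m,\tau_0+\eps\kappa,m^{-3})$.

Finally, let $N=N(m,s)$, and let $A$ be the set of syndromes $v$ with $\|v\|\leq(\tau_0+\eps\kappa)N$. The entropy bound gives $|A|\geq2^{N-N/m^3}$. Let $e$ be the mean Hamming distance from $A$, measured in a basis of syndromes of single points. The bounded-differences inequality gives $2^{-N}|A|\leq\exp(-2e^2/N)$, so $e\leq Nm^{-3/2}$. Therefore $\bar\rho(m,s)/N\leq\tau_0+\eps\kappa+m^{-3/2}$, as required.
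\end{IEEEproof}

\section{The Worst-Case Covering Radius}\label{sec:worst}

Adding a uniform dither makes the error of a quantizer independent of its input; this is a classical device (e.g., see~\cite{Ziv}). In our setting the dither is itself made of errors, and a separate dither for every block would cost as much as the covering. We therefore share each dither among many blocks.

\begin{prop}\label{prop:dither}
For every $\eps>0$ there is a constant $k$ such that, for all sufficiently large $m$,
\[
\rho(m,s)\leq\sum_{i=0}^k\binom ki\bar\rho(m-k,s-i)+\eps\,\kappa(m,s;\sqrt m)N(m,s).
\]
\end{prop}
\begin{IEEEproof}
We prove the bound with $4\eps$ in place of $\eps$, for $\eps<1$. Let $\kappa$ and $j$ be as in the proof of Proposition~\ref{prop:average}. Let $k$ be a large constant, $\mu=m-k$ and $N_i=N(\mu,s-i)$.

Split a given syndrome as in~\eqref{eq:split}, into components $v_a\in\F_2^{N_{|a|}}$. To \emph{place} a set $E\subseteq\F_2^\mu$ at $b$ means to add the syndrome of $\{b\}\times E$. This costs $|E|$, adds $\sigma_{s-|a|}(E)$ to $v_a$ for each $a\subseteq b$, and changes nothing else. We make all components zero, treating the levels in the order $i=k,k-1,\dots,0$.

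At a non-central level, we clear each $v_a$ by placing at most $\kappa N_i$ points at $a$. For large $k$, these levels cost at most $\eps\kappa N(m,s)$ in total.

Let $i$ be central and $d\eqdef s-i$. We first describe how a dither is shared. Fix $z\in\F_2^k$ with $|z|=i+j$. For a family $\mathcal B\subseteq\{b\subseteq z:|b|>i\}$, let $n(a)$ be the number of its members containing $a$. Deciding membership in order of decreasing weight, we can choose $\mathcal B$ so that $n(z)$ is odd, and $n(a)$ is even for all $a\subsetneq z$ with $|a|>i$. If $a\subseteq z$ and $|a|=i$, then
\[
\sum_{a\subseteq a'\subseteq z}n(a')=\sum_{b\in\mathcal B,\ b\supseteq a}2^{|b|-i}
\]
is even, so $n(a)$ is odd. Suppose that $\sigma_{d-j}(E)=0$, and place $E$ at every member of $\mathcal B$. This adds $\sigma_d(E)$ to each of the $\binom{i+j}j$ components of level $i$ below $z$. All components of higher levels, including $v_z$, remain unchanged. The number of copies of $E$ used is
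\[
|\mathcal B|\leq j\binom{i+j}{j-1}=\frac{j^2}{i+1}\binom{i+j}j.
\]

By a random choice, there are $\big\lceil\ln(1/\eps)\binom ki/\binom{i+j}j\big\rceil$ vectors $z$ of weight $i+j$ such that all but an $\eps$-fraction of level $i$ lies below at least one of them. For each, perform the operation above with an independent set $E$ of size at most $\rho(\mu,d)\leq\kappa N_i$, chosen so that $\sigma_d(E)$ is uniform subject to $\sigma_{d-j}(E)=0$. The cost is at most
\[
(1+\ln(1/\eps))\frac{j^2}{i+1}\binom ki\kappa N_i\leq\eps\binom ki\kappa N_i,
\]
since $i\geq c_0k$ and $k$ is large. Next, at each $a$ of level $i$, place an independent set of size at most $\rho(\mu,d-j)\leq\eps\kappa N_i$ whose syndrome of degree $d-j$ is uniform.

Consider a component $v_a$ of level $i$ that lies below a chosen $z$. Its layers up to $d-j$ are now uniform. Given the set just placed at $a$, its remaining $j$ layers are uniform because of the shared dither. So $v_a$ is uniform, and clearing it by a smallest set placed at $a$ has expected cost $\bar\rho(\mu,d)$. Every other component of level $i$ can be cleared at cost at most $\kappa N_i$. Clearing one component does not affect the others of that level. Hence some outcome clears level $i$ at a total cost of at most
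\[
\binom ki\big(\bar\rho(\mu,d)+3\eps\kappa N_i\big).
\]
Fix this outcome and proceed to the next level. Summing over the levels completes the proof.
\end{IEEEproof}

The two propositions combine to give our main result.

\begin{theorem}\label{th:main}
Uniformly for $s/m$ in any compact subinterval of $(0,\frac12)$,
\[
\rho(m,s)=(1+o(1))\frac{N(m,s)}{L(m,s)}.
\]
In particular, if $r/m\to\alpha\in(\frac12,1)$, then the covering radius of $\RM(r,m)$ is
\[
\frac{1+o(1)}{(1-H_2(\alpha))m}\sum_{i>r}\binom mi.
\]
\end{theorem}
\begin{IEEEproof}
Write $\rho,N,L$ for the values at $(m,s)$. The sphere-covering bound states that $2^N\leq\sum_{i\leq\rho}\binom{2^m}i\leq(e2^m/\rho)^\rho$. This gives first $\rho\geq N/(m+2)$, and then $N\leq\rho(L+O(\log m))$, which is the lower bound.

For the upper bound, fix $\eps\in(0,\frac12]$. Substitute Proposition~\ref{prop:average} into Proposition~\ref{prop:dither}, both with parameter $\eps/2$. By~\eqref{eq:split}, for all sufficiently large $m$,
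\[
\frac{\rho(m,s)}{N(m,s)}\leq\frac{1+\eps}{L(m,s)}+\eps\,\kappa(m,s;2\sqrt m).
\]
Apply the same inequality to the pair attaining the maximum in $\kappa$, and continue for $\lceil2\log m\rceil$ steps. All pairs encountered are within $O(\sqrt m\log m)$ of $(m,s)$. Their ratios thus lie in a slightly enlarged interval, and their values of $L$ are $(1+o(1))L$. Using $\kappa\leq1$ in the last step,
\[
\frac\rho N\leq\frac{1+\eps+o(1)}{(1-\eps)L}+\frac1{m^2}.
\]
Since $L\leq m$ and $\eps$ is arbitrary, the theorem follows.
\end{IEEEproof}

\begin{example}
Let $r=\alpha m$ be an integer, with $\alpha\in(\frac12,1)$ fixed. By~\eqref{eq:binom} and Stirling's formula, the covering radius of $\RM(r,m)$ is asymptotic to
\[
\sqrt{\frac{1-\alpha}{2\pi\alpha}}\cdot\frac{2^{mH_2(\alpha)}}{(2\alpha-1)(1-H_2(\alpha))\,m^{3/2}}.
\]
\end{example}

\begin{remark}
The $t$-th generalized covering radius $R_t$ is the least integer such that any $t$ syndromes lie in the span of $R_t$ columns of a parity-check matrix. For $\RM(m-s-1,m)$ in our regime, it was determined in~\cite{EWS} up to a factor polynomial in $m$, for fixed $t$. Clearly $\rho\leq R_t\leq t\rho$. Counting gives $2^{tN}\leq\binom{2^m}{R_t}2^{tR_t}$, and hence $tN\leq R_t(L+t+O(\log m))$. Theorem~\ref{th:main} therefore implies $R_t=(1+o(1))tN/L$ for all $t=o(m)$.
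\end{remark}

\section{Conclusion}

We have shown that $\RM(r,m)$ asymptotically meets the sphere-covering bound whenever $r/m$ tends to a constant in $(\frac12,1)$. In terms of Boolean functions, every function of $m$ variables can be turned into a polynomial of degree at most $r$ by changing about one value for every $(1-H_2(r/m))m$ monomials of degree above $r$, and this is optimal.

The proof is existential. It gives neither an efficient covering algorithm nor a useful rate of convergence. It also uses both restrictions on $r/m$: Section~\ref{sec:entropy} needs a number of layers linear in $m$, and the later sections need almost all parity checks to lie in a bounded number of top layers. The cases of constant $m-r$ and of $r/m\leq\frac12$ are not covered by our argument.

\end{document}
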